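\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{frontmatter}
\title{A note on the reconstruction of spacetime from quantum correlations without correlata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we prove that a curved spacetime can be recovered from correlations that carry no label of position, subsystem or boundary. The datum is the first-order on-shell four-point function of a $\phi^4$ field, given as a quartic form on a bare vector space. On any globally hyperbolic spacetime of dimension at least three with noncompact Cauchy surfaces, and for any compactly supported nonnegative coupling, this form has essentially one decomposition into fourth powers. Its terms are the events of the interaction region. The correlations thus determine the dimension, topology and metric of that region, up to the Weyl symmetry of the theory. We also recover $AdS_5\times S^5$ and its boundary from a tensor given up to $U(N)$, with an explicit rate in $N$.
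\end{abstract}
\end{frontmatter}

\section{Introduction}

The expectation that geometry is carried by quantum correlations is common to the AdS/CFT correspondence \cite{Maldacena,RT,VR} and to loop quantum gravity \cite{GL}. A radical form of it has been proposed by Silva \cite{Silva}, close in spirit to Mermin \cite{Mermin}. The fundamental degrees of freedom should be correlations without correlata: neither the correlated objects nor a place for them is given. Silva conjectures that $AdS_5\times S^5$ and its boundary emerge together, at large $N$, from a $U(N)$ theory of such correlations. The argument is interpretive, and the mechanism of emergence is left open.

Most known mechanisms start from some correlata. The metric can be read from correlation kernels \cite{SAK,MT,Cui} or from mutual information \cite{CCM}, once the events, local operators or subsystems are given. Light-cone cuts start from a boundary \cite{EH}. The rigorous results based on nonlinear waves start from a known observation region \cite{KLU} or a known null infinity \cite{AILT,HSUZ}.

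The closest work is that of Kempf \cite{Kempf1,Kempf2}, who proposes to find a position basis by diagonalizing an abstract interaction vertex. A related idea in tensor models identifies points with the terms of a tensor decomposition \cite{KOS}. In these constructions the legs of the vertex range over arbitrary functions, or over truncations of that space. Such functions form an algebra, whose characters are the points. But physical in and out states are on shell. A product of solutions of the field equation is not a solution, and the space of solutions has no basis labelled by spacetime events. The on-shell vertex therefore cannot be diagonalized in this way.

In the present paper, we show that the on-shell vertex nevertheless determines spacetime. Its correlata are unique among all measure spaces, and they are the events (Theorem~\ref{main}). The metric follows (Theorem~\ref{metric}), and arbitrary decompositions of the vertex on $N$ modes converge to the same spacetime (Corollary~\ref{largeN}). For $AdS_5\times S^5$ we obtain bulk and boundary from a $U(N)$ tensor (Theorem~\ref{ads}). These results prove a precise version of the claim of \cite{Silva} for quantum fields on curved backgrounds. They do not derive string dynamics from spin networks.

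The paper is organized as follows. Section~\ref{s2} defines the data and states the main theorem. Section~\ref{s3} constructs the waves needed for its proof, which is given in section~\ref{s4}. Section~\ref{s5} treats the metric and the large-$N$ limit, and section~\ref{s6} treats $AdS_5\times S^5$. Section~\ref{s7} contains our conclusions. We use $c=\hbar=1$ and signature $(-+\cdots+)$.

\section{Abstract correlations and their correlata}\label{s2}

Let $(M,g)$ be a smooth connected globally hyperbolic spacetime of dimension $n\ge3$. Let
\[
P=-\Box_g+V,
\]
with $V$ smooth and real. We denote by $\Sol$ the space of smooth real solutions of $Pu=0$ with compactly supported Cauchy data. It carries the symplectic form $\sigma(u,v)=\int_\Sigma(u\dot v-v\dot u)$, where the dot is the future normal derivative on a Cauchy surface $\Sigma$. We use the standard theory of the Cauchy problem and of the Green operators $G_{\rm ret}$, $G_{\rm adv}$ \cite{BGP}.

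The incoming quantum field is the family $\phi(u)=\sigma(u,\phi)$, $u\in\Sol$. It obeys
\[
[\phi(u),\phi(v)]=i\sigma(u,v),\qquad [\phi(x),\phi(u)]=iu(x).
\]
We add the interaction $\epsilon H$, where $H=\frac1{4!}\int\lambda\,{:}\phi^4{:}\,dV_g$ and the coupling $\lambda\geq0$ is smooth, compactly supported and not identically zero. Wick powers on curved spacetimes are constructed in \cite{HW}. The outgoing field is $\phi_{\rm out}(u)=\phi(u)+i\epsilon[H,\phi(u)]+O(\epsilon^2)$. Each commutator with $\phi(u)$ replaces one factor $\phi$ in $H$ by $iu$, so
\begin{equation}
\big\langle[[[\phi_{\rm out}(u_1),\phi(u_2)],\phi(u_3)],\phi(u_4)]\big\rangle
=i\epsilon\,Q(u_1,u_2,u_3,u_4)+O(\epsilon^2),
\end{equation}
where
\begin{equation}
Q(u_1,u_2,u_3,u_4)=\int u_1u_2u_3u_4\,d\mu,\qquad d\mu=\lambda\,dV_g .
\end{equation}
This coefficient depends neither on the state nor on the Wick ordering. We write $Q(u)=Q(u,u,u,u)$.

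We now forget that the elements of $\Sol$ are functions. What remains is a real vector space with a quartic form. It has no coordinates, Hamiltonian, subsystems or boundary. Two-point functions alone would be useless at this level. For a pure Gaussian state they only define the one-particle Hilbert space, and all separable infinite-dimensional Hilbert spaces are isomorphic.

\begin{definition}
A \emph{system of correlata} for $Q$ is a $\sigma$-finite measure space $(Y,\nu)$ with a linear map $T:\Sol\to L^4(Y,\nu;\R)$ such that
\begin{equation}\label{rep}
Q(u)=\int_Y(Tu)^4\,d\nu\qquad\text{for all }u\in\Sol .
\end{equation}
\end{definition}

Thus $Y$ is any collection of things to which the modes assign amplitudes, in such a way that the interaction is local in $Y$. No geometry is assumed on $Y$. Spacetime is one such system, and we shall show that it is essentially the only one. We need one condition on the interaction region.

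\begin{definition}
A compact set $K\subset M$ is \emph{admissible} if every nonempty compact $C\subset K$ is met by a future-directed null geodesic $\gamma:[0,1]\to M$ such that $\gamma(0)\notin J^+(C)$, $\gamma(1)\notin J^-(C)$, and no $\gamma(s)$, $0<s\le1$, is conjugate to $\gamma(0)$.
\end{definition}

By Lemma~\ref{adm} below, \emph{every} compact set is admissible when the Cauchy surfaces are noncompact. This covers regions of any size in black hole spacetimes and in open universes, whatever caustics they contain.

\begin{theorem}\label{main}
Let $\mu$ be a finite positive Borel measure on an admissible set $K$, and let $Q(u)=\int u^4d\mu$. For every system of correlata $(Y,\nu,T)$ there are measurable maps $x:Y\to K$ and $c:Y\to\R$ such that, for each $u\in\Sol$,
\begin{equation}\label{concl}
Tu(y)=c(y)\,u(x(y))\quad\text{for almost every }y,\qquad\text{and}\qquad x_*(c^4\nu)=\mu .
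\end{equation}
\end{theorem}

Conversely, (\ref{concl}) implies (\ref{rep}). So the only freedom is to rescale, repeat or rename the events, or to add terms that vanish.

For exponents that are not even integers, statements of this type follow from the extension theorem of Plotkin, Rudin and Hardin \cite{Rudin,Hardin}. Koldobsky \cite{Koldobsky} applied it to equations with constant coefficients. That theorem fails for general subspaces of $L^4$, and even exponents are those of stable polynomial interactions. Our proof relies on the field equation instead.

\section{An interlude on light rays}\label{s3}

The first lemma uses an earliest-arrival argument of the kind familiar from \cite{KLU}. It is also related to Low's observation that noncompact Cauchy surfaces prevent the refocusing of light \cite{Low}.

\begin{lemma}\label{adm}
A compact set $K$ is admissible in each of the following cases.
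\begin{enumerate}
\item[(a)] $J^+(K)\cup J^-(K)\neq M$. This always holds if the Cauchy surfaces are noncompact.
\item[(b)] $K$ lies strictly between two Cauchy surfaces, and no null geodesic has a pair of conjugate points in the closed slab that they bound.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (b), take any null geodesic crossing the slab through a point of $C$.

In case (a), the last assertion holds because $J^\pm(K)$ meet a Cauchy surface in compact sets. Let $C\subset K$ be compact and nonempty, and let $t$ be a Cauchy time function. The set $M\setminus J^+(C)$ is connected, since each of its points is joined within it, by a past-directed curve, to the connected region $t<\min_Ct$. It meets both the closed set $J^-(C)$ and its complement. Hence it contains a boundary point $p$ of $J^-(C)$, and $p\in J^-(C)\setminus I^-(C)$.

A causal curve from $p$ to $C$ must then be a null geodesic $\gamma$, which we extend, with $\gamma(0)=p$. Since $J^+(p)\cap J^-(C)$ is compact, the parameters $s\geq0$ with $\gamma(s)\in J^-(C)$ form a compact interval $[0,b]$. Moreover $\gamma(b)\notin I^+(p)$, because $p\notin I^-(C)$.

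Choose $\delta>0$ with $\gamma(\delta)\notin J^+(C)$. If some $\gamma(s)$, $\delta<s\le b$, were conjugate to $\gamma(\delta)$, the segment $\gamma|_{[0,s]}$ could be deformed into a timelike curve with the same endpoints \cite[Prop.~4.5.12]{HE}. This would give $\gamma(b)\in I^+(p)$. So there is no such point up to $b$, nor, by continuity, up to some $b'>b$. The segment $\gamma|_{[\delta,b']}$ has the required properties.
\end{proof}

We next construct geometric optics solutions with two large scales in the phase. They are curved analogues of plane waves at a small angle to one another. Their product detects position \emph{along} a light ray, as well as across it. Nearly collinear waves are used for a related purpose in \cite{FO}.

\begin{lemma}\label{wkb}
Let $C$ and $\gamma$ be as in the definition of admissibility. There are an open set $\mathcal N\supset\gamma\cap C$ with coordinates $X=(\theta^1,\dots,\theta^{n-1},\kappa)$, a smooth function $a_0>0$ on $\mathcal N$, and a real $a\in C_c^\infty(\mathcal N)$ that is nonzero on $\gamma\cap C$, with the following property. For each $\xi\in\R^n$ with $\xi_n\geq0$ there are complex solutions $w^\pm_{j,\xi}$ and $w_j^0$, $j=1,2,\dots$, such that, uniformly on $C$,
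\begin{align}
|w^\pm_{j,\xi}|^2&=a^2+O(1/j),\label{w1}\\
w^+_{j,\xi}\,w^-_{j,\xi}&=a^2e^{i\xi\cdot X}e^{2ij^2\theta^1}+O(1/j),\label{w2}\\
w^0_j&=(a^2/a_0)\,e^{2ij^2\theta^1}+O(1/j).\label{w3}
\end{align}
\end{lemma}

\begin{proof}
\emph{Coordinates.} Take a timelike curve through $\gamma(0)$ and consider the null geodesics $\gamma_\theta(s)$ that leave it near $\gamma=\gamma_0$. Here $\theta^1$ labels the starting point and $\theta^2,\dots,\theta^{n-1}$ label the direction. The products $g(\partial_{\theta^a},\partial_s)$ are constant along each geodesic. They vanish for $a\geq2$ and are nonzero for $a=1$. As there are no conjugate points, the map $(\theta,s)\mapsto\gamma_\theta(s)$ has invertible differential at $(0,s)$ for $0<s\le1$.

Choose $s_0>0$ with $\gamma(s_0)\notin J^+(C)$. Since $\gamma$ is injective, for a small ball $\mathcal B$ this map is a diffeomorphism from $\mathcal B\times(s_0,1)$ onto an open set $\mathcal N$. After shrinking $\mathcal B$, a collar at the past end of $\mathcal N$ avoids $J^+(C)$ and a collar at the future end avoids $J^-(C)$. Let $\chi\in C_c^\infty((s_0,1))$ equal $1$ outside these collars. Then $\chi=1$ on $C\cap\mathcal N$.

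The vector $\nabla\theta^1$ is a nonzero multiple of $\partial_s$, so $\nabla\theta^1\cdot\nabla\theta^a=0$ for all $a$. The vector $\nabla\theta^2$, which exists because $n\geq3$, is orthogonal to the null vector $\nabla\theta^1$ and independent of it. It is therefore spacelike. Define $\kappa$ and $a_0>0$ by the ordinary differential equations
\begin{equation}\label{transport}
2\nabla\theta^1\cdot\nabla\kappa=-|\nabla\theta^2|^2,\qquad
2\nabla\theta^1\cdot\nabla a_0+(\Box\theta^1)a_0=0
\end{equation}
along the rays. Since $\kappa$ is strictly monotone in $s$, the functions $X=(\theta,\kappa)$ are coordinates on $\mathcal N$.

\emph{Approximate solutions.} For $p\in\R$ and large $\tau$, put $\Theta=\tau^2\theta^1+\tau p\,\theta^2$. Then $e^{-i\Theta}Pe^{i\Theta}=\tau^2D_2+\tau D_1+P$, where
\[
D_2=p^2|\nabla\theta^2|^2-i(2\nabla\theta^1\cdot\nabla+\Box\theta^1),\qquad
D_1=-ip\,(2\nabla\theta^2\cdot\nabla+\Box\theta^2).
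\]
For $f\in C_c^\infty(\mathcal B)$, the function $A_0=f(\theta)a_0e^{ip^2\kappa}$ solves $D_2A_0=0$ by (\ref{transport}). Solve $D_2A_k=-D_1A_{k-1}-PA_{k-2}$ along the rays, with $A_{-1}=0$ and zero initial values, so that each $A_k$ is supported over $\supp f$. Then $\tilde w=e^{i\Theta}\sum_{k\le m}\tau^{-k}A_k$ satisfies $\|\chi P\tilde w\|_{C^r}=O(\tau^{2r+1-m})$.

\emph{Exact solutions.} Write $P(\chi\tilde w)=\chi P\tilde w+F_-+F_+$, with $F_-$ and $F_+$ supported in the past and future collars. Then
\[
w=\chi\tilde w-G_{\rm adv}F_--G_{\rm ret}F_+-G_{\rm ret}(\chi P\tilde w)
\]
is a solution with compactly supported Cauchy data. The second and third terms vanish on $C$ by causality. By continuity of $G_{\rm ret}$, the last is bounded on $C$ by a constant times $\|\chi P\tilde w\|_{C^r}$, for some fixed $r$. Taking $m=2r+2$, we obtain
\[
w=\chi f a_0\exp i(\tau^2\theta^1+\tau p\,\theta^2+p^2\kappa)+O(1/\tau)\quad\text{on }C.
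\]

Fix a real $f_0\in C_c^\infty(\mathcal B)$ with $f_0(0)=1$, and put $a=\chi f_0a_0$. For $w^\pm_{j,\xi}$ take $\tau=j$, $p=\pm(\xi_n/2)^{1/2}$ and $f=f_0\exp(\frac i2\sum_{b<n}\xi_b\theta^b)$. For $w_j^0$ take $\tau=\sqrt2\,j$, $p=0$ and $f=f_0^2$.
\end{proof}

\begin{lemma}\label{inj}
Let $K$ be admissible, and let $\eta\neq0$ be a finite signed measure with support $C\subset K$. With the waves of Lemma~\ref{wkb}, there is a $\xi$ for which
\begin{equation}\label{test}
\lim_{j\to\infty}\int w^+_{j,\xi}w^-_{j,\xi}\,\overline{w^+_{j,0}w^-_{j,0}}\;d\eta\neq0 .
\end{equation}
Consequently, a signed measure on $K$ that annihilates all $u^4$, $u\in\Sol$, is zero. Also, the evaluations at two distinct points of $K$ are linearly independent on $\Sol$.
\end{lemma}

\begin{proof}
By (\ref{w2}) the limit is $\int a^4e^{i\xi\cdot X}d\eta$. The measure $a^4\eta$ is compactly supported, and it is nonzero because $a\ne0$ at a point of $C$. Its Fourier transform is analytic and cannot vanish on a half-space. This proves (\ref{test}), and the second assertion follows by polarization.

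Every evaluation is nonzero, since Cauchy data are arbitrary. If $u(x)=\beta u(x')$ for all $u$, then $\delta_x-\beta^4\delta_{x'}$ annihilates all fourth powers, so $x=x'$.
\end{proof}

\section{Beyond spacetime: events from correlations only}\label{s4}

We now prove Theorem~\ref{main}. We first remove the correlata that are already events. If anything is left, we test it with the waves of Lemma~\ref{wkb}, and find that whatever responds to them is an event after all.

\medskip\noindent\emph{Step 1: removing the events.}
Choose $e_1,e_2,\ldots\in\Sol$ dense in $\Sol$ for the supremum norm on $K$, and fix representatives of the functions $Te_i$. Let $Y_1$ be the set of $y\in Y$ for which there are $c\in\R$ and $x\in K$ with
\[
Te_i(y)=c\,e_i(x)\quad\text{for all }i .
\]
The map $(c,x)\mapsto(ce_i(x))_i$ is continuous on the $\sigma$-compact space $(\R\setminus\{0\})\times K$, and it is injective by Lemma~\ref{inj}. Its image and its inverse are therefore Borel. Thus $Y_1$, $c(y)$ and $x(y)$ are measurable, if we fix $x$ arbitrarily where $c=0$.

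The measure $\mu'=x_*(c^4\nu|_{Y_1})$ is finite, because finitely many $e_i$ have no common zero on $K$. By density, $Tu=c\,(u\circ x)$ almost everywhere on $Y_1$, for each $u\in\Sol$.

Put $Y_0=Y\setminus Y_1$ and $\eta=\mu-\mu'$, and extend $T$ complex linearly. Polarizing (\ref{rep}) gives
\begin{equation}\label{rest}
\int_{Y_0}Tu_1\,Tu_2\,Tu_3\,Tu_4\,d\nu=\int u_1u_2u_3u_4\,d\eta
\end{equation}
for all complex solutions. If $\eta=0$, all the $Te_i$ vanish almost everywhere on $Y_0$. Points where they all vanish belong to $Y_1$, so $\nu(Y_0)=0$ and the theorem holds. We therefore assume $\eta\neq0$, and apply Lemma~\ref{wkb} to $C=\supp\eta$.

\medskip\noindent\emph{Step 2: products of two solutions.}
For a finite sum $F=\sum_ku_kv_k$ of products of solutions, put $UF=\sum_kTu_k\,Tv_k$ on $Y_0$. By (\ref{rest}),
\[
\int_{Y_0}|UF|^2d\nu=\int|F|^2d\eta\le\int|F|^2d|\eta| .
\]
So $U$ is a well-defined contraction on a subspace of $L^2(|\eta|)$. Extend it by continuity to the closure, and by zero on the orthogonal complement. This gives a contraction $U:L^2(|\eta|)\to L^2(Y_0,\nu)$. In particular, if $\sup_C|F_j|=O(1/j)$, then $\sum_j\|UF_j\|_2^2<\infty$, and $UF_j\to0$ almost everywhere.

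Define
\[
\Gamma=U(a^2),\qquad \Lambda_j(b)=U\big(a^2\,b(X)\,e^{2ij^2\theta^1}\big).
\]
The function $\Lambda_j(b)$ depends only on the values of $b$ on the compact set $Z=X(C\cap\supp a)\subset\R^n$. By (\ref{w1})--(\ref{w3}), the following limits hold at almost every point of $Y_0$, for all $i$ and all rational $\xi$ with $\xi_n\geq0$:
\begin{align}
|Tw^\pm_{j,\xi}|^2&\to\Gamma,\label{l1}\\
Tw^+_{j,\xi}\,Tw^-_{j,\xi}-\Lambda_j(e^{i\xi\cdot X})&\to0,\label{l2}\\
Te_i\,Tw^0_j-\Lambda_j(e_i/a_0)&\to0 .\label{l3}
\end{align}

\noindent\emph{Step 3: each correlatum defines a distribution.}
Let $s>n/2$ and let $(b_k)$ be an orthonormal basis of the Sobolev space $H^s(\R^n)$. The sum $\sum_k|b_k(X)|^2=\|\delta_X\|^2_{H^{-s}}$ is a finite constant. Hence
\[
\sum_k\|\Lambda_j(b_k)\|_2^2\le\int a^4\sum_k|b_k(X)|^2\,d|\eta|
\]
is bounded independently of $j$. For almost every $y$, the numbers $\Lambda_j(b_k)(y)$ are therefore square summable, and define an element $\Lambda_j^y\in H^{-s}$. We have
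\[
\sup_j\int_{Y_0}\|\Lambda_j^y\|^2_{H^{-s}}\,d\nu(y)<\infty ,
\]
and $\Lambda_j^y(b)=\Lambda_j(b)(y)$ almost everywhere for each $b\in H^s$.

Testing on a countable dense set of functions supported outside $Z$ shows that $\supp\Lambda^y_j\subset Z$ for almost every $y$. After inserting a cutoff, the last identity therefore holds also for the countably many functions $b$ in (\ref{l2}) and (\ref{l3}). Finally, Fatou's lemma gives $\liminf_j\|\Lambda_j^y\|_{H^{-s}}<\infty$ almost everywhere.

\medskip\noindent\emph{Step 4: the distribution is a point.}
Fix $y\in Y_0$ outside all these null sets, and suppose that $\Gamma(y)>0$. Pass to a subsequence along which $\Lambda_j^y$ converges weakly to a distribution $\Lambda$ supported in $Z$. By (\ref{l1}) and (\ref{l2}),
\[
|\Lambda(e^{i\xi\cdot X})|^2=\Gamma(y)^2
\]
for rational $\xi$ in a half-space. The left side is real analytic, so this holds for all $\xi\in\R^n$. Equivalently, $\Lambda*\tilde\Lambda=\Gamma(y)^2\delta_0$, where $\tilde\Lambda(X)=\overline{\Lambda(-X)}$.

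For compactly supported distributions, the convex hull of the support of a convolution is the sum of the convex hulls of the two supports \cite[Thm.~4.3.3]{Hormander}. So $\Lambda$ is supported at a single point $X(x_0)$, with $x_0\in C$. Its Fourier transform is then a plane wave times a polynomial of constant modulus. It follows that $\Lambda=\beta\,\delta_{X(x_0)}$ with $\beta\neq0$.

Now (\ref{l3}) gives, along the subsequence,
\[
Te_i(y)\,Tw_j^0(y)\to\beta\,e_i(x_0)/a_0(x_0)\qquad\text{for all }i.
\]
Choosing one $i$ with $e_i(x_0)\neq0$, we see that $Tw^0_j(y)$ has a finite nonzero limit. Dividing by this limit gives $Te_i(y)=c\,e_i(x_0)$ for all $i$, with a constant $c$ that is necessarily real. Then $y\in Y_1$, which is impossible. Therefore $\Gamma=0$ almost everywhere on $Y_0$.

\medskip\noindent\emph{Step 5: nothing is left.}
By (\ref{w1}) and Step 4, for every $\xi$ with $\xi_n\geq0$,
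\[
\|Tw^\pm_{j,\xi}\|^2_{L^4(Y_0)}=\big\|U\big(|w^\pm_{j,\xi}|^2-a^2\big)\big\|_2=O(1/j).
\]
By (\ref{rest}) and H\"older's inequality, the limit in (\ref{test}) then vanishes for every $\xi$. This contradicts Lemma~\ref{inj}. Hence $\eta=0$, and Theorem~\ref{main} is proved.\qed

\medskip
The same conclusion holds for every vertex $\phi^{2m}$, $m>2$, with $c^{2m}$ in place of $c^4$. Indeed, polarization gives
\[
\int(Tu)^4(Te_i)^{2m-4}d\nu=\int u^4e_i^{2m-4}d\mu .
\]
Theorem~\ref{main} then shows that almost every point where $Te_i\neq0$ lies in $Y_1$, so $\nu(Y_0)=0$. With $\mu'=x_*(c^{2m}\nu)$, Lemma~\ref{inj} gives $e_i^{2m-4}(\mu-\mu')=0$ for all $i$, and so $\mu'=\mu$.

\section{The emergence of the metric and the large-$N$ limit}\label{s5}

The data $(\Sol,\sigma,Q)$ are unchanged by a Weyl transformation of the metric, the field, the mass and the coupling. We show that this is the only ambiguity in the interaction region. Write
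\[
m^2=V-\frac{n-2}{4(n-1)}R_g,\qquad O=\{\lambda>0\},\qquad K=\overline O ,
\]
where $R_g$ is the scalar curvature. The function $m^2$ may have either sign.

\begin{theorem}\label{metric}
Consider two theories $(M_i,g_i,V_i,\lambda_i)$, $i=1,2$, of dimensions $n_i\geq3$, with $K_i$ admissible. Let $T:\Sol_1\to\Sol_2$ be any linear bijection with $Q_2(Tu)=Q_1(u)$. Then $n_1=n_2=n$, and there is a homeomorphism $\Phi:K_2\to K_1$ that restricts to a diffeomorphism $O_2\to O_1$. On $O_2$,
\begin{align*}
\Phi^*g_1&=\Omega^2g_2, & Tu&=\alpha\,\Omega^{(n-2)/2}\,u\circ\Phi,\\
m_2^2&=\Omega^2\,m_1^2\circ\Phi, & \lambda_2&=\alpha^{-4}\,\Omega^{4-n}\,\lambda_1\circ\Phi,
\end{align*}
with $\Omega>0$ smooth and $\alpha\neq0$ locally constant. If $T$ also preserves $\sigma$, then $\alpha=\pm1$ and $\Phi$ preserves the time orientation.
\end{theorem}

No continuity or locality of $T$ is assumed. The pair $(\Sol,Q)$ thus determines $|m^2|g$, and so determines $g$ itself for a known nonzero mass. If $n\neq4$, the triple $(\Sol,\sigma,Q)$ also determines $\lambda^{2/(4-n)}g$, the metric in units of the coupling.

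\begin{proof}
\emph{The manifold.} Solutions have arbitrary first jets at any point. By Lemma~\ref{inj} and compactness, there is a finite family $\mathbf e=(e_1,\dots,e_r)$ in $\Sol_1$, without common zeros on $K_1$, such that $[\mathbf e]$ embeds a neighbourhood of $K_1$ in $\R P^{r-1}$.

Apply Theorem~\ref{main} with $Y=O_2$ and $d\nu=\lambda_2dV_{g_2}$. For each $u$, the vector $(T\mathbf e(y),Tu(y))$ lies almost everywhere in the closed cone
\[
\{c\,(\mathbf e(x),u(x)):c\in\R,\ x\in K_1\}.
\]
By continuity it does so for all $y\in K_2$. If $T\mathbf e(y)=0$, then $Tu(y)=0$ for all $u$, which is impossible because $T$ is onto. So the equation $T\mathbf e(y)=c(y)\,\mathbf e(\Phi(y))$ defines $c\neq0$ and $\Phi$ uniquely, and $Tu=c\,(u\circ\Phi)$ on $K_2$.

Composing $[T\mathbf e]$ with a tubular retraction shows that $\Phi$ and $c$ extend smoothly to a neighbourhood of $K_2$. The same construction for $T^{-1}$ gives a map that is inverse to $\Phi$, by Lemma~\ref{inj}. Hence $d\Phi$ is injective on $O_2$, and $n_2\le n_1$. By symmetry the dimensions agree, and $\Phi$ maps $O_2$ diffeomorphically onto an open set. The identity
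\begin{equation}\label{push}
\Phi_*(c^4\lambda_2\,dV_{g_2})=\lambda_1\,dV_{g_1}
\end{equation}
shows that this set lies in $O_1$. By symmetry it equals $O_1$. We identify $O_1$ and $O_2$ from now on.

\emph{The metric.} We compare the two equations on second jets, as in \cite{Koldobsky,Cui}. At a point, the second jets of solutions fill the hyperplane $P_1u=0$, since Cauchy data are arbitrary. The operator $u\mapsto P_2(cu)$ vanishes on this hyperplane. Hence $P_2(cu)=hP_1u$ for some function $h$ and all smooth $u$.

The principal parts give $g_1=\Omega^2g_2$ and $h=c\,\Omega^2$. The factor is positive because both metrics are Lorentzian and $n\geq3$. Write $c=\alpha\,\Omega^{(n-2)/2}$. By the covariance of the conformal wave operator, the identity $P_2(cu)=hP_1u$ becomes
\[
P_1(\alpha u)+(\Omega^{-2}m_2^2-m_1^2)\,\alpha u=\alpha P_1u .
\]
Its first-order part gives $d\alpha=0$, and the remainder gives $m_2^2=\Omega^2m_1^2$. The formula for $\lambda_2$ follows from (\ref{push}).

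\emph{The normalization.} Let $E=G_{\rm ret}-G_{\rm adv}$, so that $\sigma(u,Ef)=\int uf\,dV_g$. For $f\in C_c^\infty(O_2)$ we have
\[
\sigma_2(Tu,E_2f)=\sigma_1\big(u,E_1(c\,\Omega^{-n}f)\big).
\]
If $T$ preserves $\sigma$, it follows that $E_2f=c\,E_1(c\,\Omega^{-n}f)$ on $O_2$.

Now take $f$ supported in a small neighbourhood that is causally convex in both spacetimes. There, the identity $P_2(cu)=c\,\Omega^2P_1u$ gives $E_2f=\pm c\,E_1(c^{-1}\Omega^{-2}f)$. The upper sign holds exactly when the time orientations agree. Comparing the two expressions gives $\alpha^2=\pm1$. So the sign is positive and $\alpha^2=1$.
\end{proof}

The maps $\Phi$ depend only on $T$. So if the Cauchy surfaces are noncompact, and $T$ matches two sequences of couplings whose regions $O_i$ exhaust $M_i$, these maps patch to a conformal diffeomorphism of the whole spacetimes.

Theorem~\ref{main} also gives a procedure that starts from finitely many numbers. Choose $e_1,e_2,\ldots\in\Sol$ whose span is dense for the supremum norm on $K$, scaled so that $\sum_i\sup_K|e_i|^2<\infty$. By Lemma~\ref{inj}, the map $\iota(x)=[\mathbf e(x)]$, with $\mathbf e=(e_1,e_2,\dots)$, embeds $K$ in the projective space of $\ell^2$. By Carath\'eodory's theorem, the tensor on the first $N$ modes is a finite sum of fourth powers:
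\begin{equation}\label{waring}
Q\Big(\sum_{i\le N}t_ie_i\Big)=\sum_b\nu_b\,(v_b\cdot t)^4,\qquad \nu_b>0,\quad v_b\in\R^N,\quad|v_b|=1 .
\end{equation}
There may be many such sums, and their terms need not be events.

\begin{corollary}\label{largeN}
Let $K$ be admissible, and choose any decomposition (\ref{waring}) for each $N$. Then the measures $\nu^{(N)}=\sum_b\nu_b\,\delta_{[v_b]}$ converge weakly to $\iota_*(|\mathbf e|^4\mu)$.
\end{corollary}

\begin{proof}
Lift $\nu^{(N)}$ to an even measure on the unit sphere of $\ell^2$. Polarizing (\ref{waring}) gives
\[
\int\sum_{i>k}v_i^2\,d\nu^{(N)}\le\int|\mathbf e|^2\sum_{i>k}e_i^2\,d\mu .
\]
For $k=0$ this bounds the total masses. As $k\to\infty$ the right side tends to zero, so the measures are tight.

Any limit $\nu$ of a subsequence satisfies $\int(v\cdot t)^4d\nu=Q(\sum t_ie_i)$ for finitely supported $t$. The map $T(\sum t_ie_i)=v\cdot t$ is thus well defined, and it extends by density to a system of correlata. Theorem~\ref{main} gives $v=c\,\mathbf e(x)$ almost everywhere. Hence $c^4|\mathbf e(x)|^4=1$ and $x_*\nu=|\mathbf e|^4\mu$. This identifies the limit.
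\end{proof}

\section{$AdS_5\times S^5$ and its boundary from a $U(N)$ tensor}\label{s6}

We now turn to the spacetime considered in \cite{Silva}. At unit radius its metric is
\[
g=\rho^{-2}(-dt^2+d\omega^2),\qquad\omega\in S^9\subset\R^{10},\qquad\rho^2=\omega_5^2+\dots+\omega_{10}^2 .
\]
The boundary $\R\times S^3$ is the set $\rho=0$. We take a massless scalar with a $\phi^4$ interaction. This is the first vertex of the effective action proposed in \cite{AHL} for the string corrections to half-BPS correlators.

Since $R_g=0$, the field is conformally coupled. Its normalizable positive-frequency modes are therefore
\[
u=\rho^4e^{-4it}h(z),\qquad z=e^{-it}\omega,
\]
where $h$ is a harmonic polynomial on $\mathbb C^{10}$. Moreover $|u|^4dV_g=\rho^6|h|^4\,dt\,d\omega$. Suppose that the interaction is switched on, by a function $\chi(t)\geq0$, for a time shorter than $\pi$. Then Lemma~\ref{adm}(b) and Theorems~\ref{main} and \ref{metric} apply on $\R\times S^9$, with $\lambda=\chi(t)\rho^6$. The boundary appears as the set where the recovered coupling vanishes inside the slab $\chi>0$.

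For a constant coupling there is a more natural datum, which we can treat algebraically. The two-body part of the first-order energy shift, that is, of the anomalous dimension matrix, is the time average of the interaction. Up to a positive constant it equals
\begin{equation}
W(h_1,h_2,h_3,h_4)=\int_{\mathbb L}\overline{h_1h_2}\,h_3h_4\,d\mu,\qquad d\mu=\rho^6\,dt\,d\omega .
\end{equation}
Here $\mathbb L=\{e^{-it}\omega\}\subset\mathbb C^{10}$ is the quotient of $\R\times S^9$ by $(t,\omega)\mapsto(t+\pi,-\omega)$.

Let $\mathcal H_k$ be the space of harmonic polynomials of degree at most $k$. Its dimension is $N=\binom{k+9}9+\binom{k+8}9$. With the inner product given by the two-point function, $\mathcal H_k$ is just $\mathbb C^N$, and $W$ is a tensor defined up to $U(N)$.

This datum is purely combinatorial. The polynomial $U(N)$ invariants of $W$ are spanned by its complete contractions \cite{Weyl}. These are labelled by abstract closed graphs with two incoming and two outgoing edges at each vertex. Polynomial invariants separate the orbits of a compact group. So the numbers assigned to these graphs determine $W$ up to $U(N)$.

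The tensor $W$ defines two positive semidefinite forms, one for each channel:
\[
\Big\|\sum h_r\otimes h_r'\Big\|^2=\int\Big|\sum h_rh_r'\Big|^2d\mu,\qquad
\Big\|\sum h_r\otimes\bar h_r'\Big\|^2=\int\Big|\sum h_r\bar h_r'\Big|^2d\mu .
\]
Call a nonzero complex linear functional $\ell$ on $\mathcal H_k$ an \emph{event} if $\ell\otimes\ell$ and $\ell\otimes\bar\ell$ vanish on the respective null spaces. This definition uses only $W$.

\begin{theorem}\label{ads}
Let $k\geq1$.
\begin{enumerate}
\item[(a)] The events are exactly the functionals $h\mapsto c\,h(z)$ with $c\neq0$ and $z\in\mathbb L$.
\item[(b)] In every finite decomposition $W(h,h,h,h)=\sum_b|\ell_b(h)|^4$ on $\mathcal H_k$, with $\ell_b\ne0$, all terms are events, $\ell_b(h)=c_bh(z_b)$. For every Lipschitz function $f$ on $\mathbb L$,
\[
\Big|\sum_b|c_b|^4f(z_b)-\int f\,d\mu\Big|\le A\,{\rm Lip}(f)\,N^{-1/9},
\]
where $A$ is an absolute constant.
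\item[(c)] For $k\geq2$, $W$ determines the conformal structure of $\mathbb L$. Together with the limit measure in (b), it determines the boundary $\rho=0$ and, up to the radius, the $AdS_5\times S^5$ metric on its complement.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The measure $\mu$ has full support. So the null vectors are precisely the identities $\sum h_rh_r'=0$ and $\sum h_r\bar h_r'=0$ that hold on $\mathbb L$, and evaluations are events.

Conversely, let $\ell$ be an event. For an orthonormal basis $h_{d,r}$ of the spherical harmonics of degree $d\le k$, the sum $\sum_r|h_{d,r}|^2$ is constant on $\mathbb L$. So $\sum_r|\ell(h_{d,r})|^2$ is a multiple of $|\ell(1)|^2$, and therefore $c=\ell(1)\neq0$. Put $\zeta_i=\ell(z_i)/c$. The identities $\sum|z_i|^2=1$ and $z_i\bar z_j=z_j\bar z_i$ pass to $\zeta$, and they imply $\zeta\in\mathbb L$.

For complex $q$ with $q\cdot q=0$, the powers $(q\cdot z)^d$ are harmonic, and those with $d\le k$ span $\mathcal H_k$. The identities $(q\cdot z)^d\,(q\cdot z)=(q\cdot z)^{d+1}\cdot1$, $d<k$, give $\ell((q\cdot z)^d)=c\,(q\cdot\zeta)^d$ by induction. Thus $\ell(h)=c\,h(\zeta)$.

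(b) By polarization, the squared norm of $F$ in the two channels is $\sum_b|(\ell_b\otimes\ell_b)F|^2$ and $\sum_b|(\ell_b\otimes\bar\ell_b)F|^2$. So each $\ell_b$ is an event.

Every real vector $v$ is a sum $q+q'$ of two complex null vectors. Expanding $(q\cdot z+q'\cdot z)^d$ shows that $(v\cdot z)^d$, and hence every polynomial in $z$ of degree at most $k$, is a sum of products of two elements of $\mathcal H_k$. The positive measures $\sum_b|c_b|^4\delta_{z_b}$ and $\mu$ therefore agree on all polynomials in $z,\bar z$ of degree at most $k$.

Extend $f$ to a Lipschitz function on a cube in $\R^{20}$. By Jackson's theorem \cite{NS}, it is uniformly within $O({\rm Lip}(f)/k)$ of such a polynomial. Since $N$ is comparable to $k^9$, the bound follows.

(c) Choose locally a smooth family $\ell_x$ of representatives of the events, and consider the functions $x\mapsto\ell_x(h)$. The holomorphic second jets of harmonic polynomials of degree at most two satisfy exactly one linear relation at each point. Since $\mathbb L$ is totally real of real dimension ten, the same is true of the second jets of our functions. This relation is the wave equation, and its principal part gives the conformal class.

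Choose the representatives so that the relation takes the form $(-\Box_{g'}+V')u=0$, and let $\lambda'dV_{g'}$ be the limit measure in this normalization. The computation of the metric in Theorem~\ref{metric} applies with complex $c$ as well. It shows that the choice is unique up to a Weyl transformation and a constant factor. Hence the zero set of $\lambda'$ is independent of the choice, and so is $\lambda'^{-1/3}g'$, up to a constant. For $g'=-dt^2+d\omega^2$ we have $\lambda'=\rho^6$, which gives $\rho=0$ and $g$.
\end{proof}

The complement of the boundary in $\mathbb L$ has universal cover $AdS_5\times S^5$. The boundary itself is $(S^1\times S^3)/\mathbb Z_2$, which is compactified Minkowski space. The manifold $\mathbb L$ is recovered exactly at $N=11$ and its light cones at $N=65$. The volume measure is recovered as $N\to\infty$.

\section{Conclusions and discussions}\label{s7}

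The proposal of \cite{Silva} is that correlations can precede the things that they correlate. For an interacting scalar field we have shown that they suffice to define those things. The events are the terms of the essentially unique decomposition of the abstract on-shell four-point function, and their geometry follows from the same function.

This bears on an objection discussed in \cite{Silva}, namely that holographic emergence still needs the boundary as a locus. In Theorem~\ref{ads} no locus is given. Bulk and boundary arise as parts of one set of events, from numbers attached to abstract graphs.

Some condition on the interaction region is necessary when the Cauchy surfaces are compact. On $\R\times S^9$, conformally coupled solutions obey $u(t+\pi,-\omega)=u(t,\omega)$. A coupling supported in one small ball then has the same $Q$ as a coupling shared between that ball and its image. The conclusion of Theorem~\ref{metric} fails in this case, and the same periodicity explains the quotient in Theorem~\ref{ads}. We do not know the optimal condition.

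Our results have further limits. They concern a field on a fixed background, and they use the first order in the coupling. They require all the modes, so they complement the theorems that use local measurements \cite{KLU}. The networks of section~\ref{s6} are contractions of a $U(N)$ tensor, and we have not related them to the $SU(2)$ intertwiners of \cite{GL,Silva}. Finally, we have proved that a spacetime, when there is one, is determined by its correlations. It remains open to characterize the abstract tensors that come from a spacetime, and to find a dynamics that selects them.

\end{document}
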